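\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\bpsi}{\bar{\psi}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\SYZ}{\mathrm{SYZ}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
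\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Cut-and-join and equivariant mirror symmetry for $\bP^1$]
{The cut-and-join equation and equivariant mirror symmetry for the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang-Liu-Zong that the Eynard-Orantin
recursion on the equivariant mirror of $\bP^1$ computes the equivariant descendant
Gromov-Witten invariants of $\bP^1$ in all genera. We show that these invariants
satisfy a cut-and-join equation. Its unstable cases produce the mirror curve and the
Bergman kernel, and its stable cases produce the recursion. The proof uses no
$R$-matrix, no graph expansion of the recursion, and neither Givental's formula nor
the Witten-Kontsevich theorem.
\end{abstract}

\maketitle
\tableofcontents

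\section{Introduction}

There are two classical solutions of the equivariant Gromov-Witten theory of $\bP^1$.
In \cite{OP}, Okounkov-Pandharipande combined virtual localization with the ELSV
formula and obtained an operator formula for all descendants. In \cite{G01,G01b},
Givental expressed the descendant potential through two copies of the theory of a
point and a quantized $R$-matrix.

Norbury-Scott \cite{NS} conjectured a third description of the non-equivariant
stationary invariants, by the Eynard-Orantin recursion \cite{EO} on the curve
$x=Y+1/Y$. In \cite{DOSS}, Dunin-Barkowski, Orantin, Shadrin and Spitz proved this
by expanding the recursion as a sum over graphs and matching the sum with Givental's.
In \cite{FLZ}, Fang-Liu-Zong extended the result to all equivariant descendants.
Recently Xiong-Zhou \cite{XZ} rederived the correspondence of \cite{DOSS} from
Virasoro constraints, and open and orbifold versions of \cite{FLZ} were obtained in
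\cite{YZ,LYZ}. All of these works reach Gromov-Witten theory through Givental's
formula.

\subsection{Main results}
Let $\omega_{g,n}$ be the Eynard-Orantin invariants of the curve
\begin{equation}\label{eqn:curve}
x=t^0+Y+\frac{q}{Y}+\w_1\log Y+\w_2\log\frac{q}{Y},\qquad y=\log Y,\qquad q=Qe^{t^1},
\end{equation}
where $\w_1,\w_2$ are the equivariant parameters and $Q$ is the Novikov variable.
We give a new proof of the main theorem of \cite{FLZ} (Theorem \ref{main} in Section
\ref{sec:main}): the coefficients of $\omega_{g,n}$ in an explicit basis are the
genus $g$, $n$-point equivariant invariants of $\bP^1$. We then deduce the second
theorem of \cite{FLZ}, on the Laplace transform of $\omega_{g,n}$ (Theorem
\ref{laplace}). In both statements an overall sign has to be corrected; see Remark
\ref{sign}.

The proof of Theorem \ref{main} has three steps.
\begin{enumerate}
\item Localization writes a generating function of descendants as a pairing of two
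Hurwitz partition functions. The two tangent weights of $\bP^1$ are opposite, so the
two cut-and-join operators cancel inside the pairing. What remains is a closed
equation for the descendants (Proposition \ref{cj}).
\item The one-point and two-point cases of this equation in genus zero give the curve
\eqref{eqn:curve} and its Bergman kernel. The ancestor-descendant relation then
locates the poles of all other $n$-point functions (Proposition \ref{rational}).
\item The sum of the equation over the two sheets at a critical point of $x$ gives the
recursion (Proposition \ref{loop}).
\end{enumerate}

\subsection{Relation to earlier work}
The proof in \cite{FLZ} rests on Givental's formula and on the graph sum of
\cite{DOSS}, hence on Mumford's Grothendieck-Riemann-Roch formula and the
Witten-Kontsevich theorem. It also identifies two $R$-matrices, by the genus zero
mirror theorem and stationary phase asymptotics. Our proof of Theorem \ref{main} uses
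none of this. Besides the string and divisor equations, it quotes the
ancestor-descendant relation \eqref{eqn:KM}, the cut-and-join equation
\eqref{eqn:classical} for Hurwitz numbers, the ELSV formula \eqref{eqn:ELSV} and the
localization formula \eqref{eqn:GP}. The first and the last are already part of
Givental's formula, and the second is elementary. So the one substantial input that we
add is the ELSV formula. No result about the Eynard-Orantin recursion is assumed, for
this curve or any other.

Several ideas are borrowed. Proposition \ref{pairing} is a bosonic form of the
localization computation in \cite{OP}. Up to normalization, the insertions
$\sigma_\mu$ below are the disk contributions in the open theory of
$(\bP^1,\mathbb{RP}^1)$ \cite{BNPT}, whose invariants Yu-Zong \cite{YZ} related to
$\omega_{g,n}$ by way of graph sums. Eynard-Mulase-Safnuk \cite{EMS} derived the
recursion for Hurwitz numbers from the cut-and-join equation, and the principle that
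the unstable terms determine the curve is developed in \cite{DMSS}. Step (3) follows
the symmetrization argument of \cite{DKOSS,DLPS} and the passage from loop equations to
residues in \cite{BEO}. As far as we know, what is new is the closed equation for
$\bP^1$ and its use together with the ancestor-descendant relation.

\subsection{The two limits}
As in \cite{FLZ}, the non-equivariant limit is the Norbury-Scott conjecture and the
large radius limit is the Bouchard-Mari\~no conjecture \cite{BM}. In the second limit
our argument becomes the known cut-and-join proof. (See Section \ref{sec:limits}.)

\section{A-model}

\subsection{Equivariant cohomology of $\bP^1$}
We keep the conventions of \cite{FLZ}. For the action of $T=(\bC^*)^2$ we have
$$
H_T^*(\bP^1)=\bC[H,\w_1,\w_2]/\langle (H-\w_1)(H-\w_2)\rangle .
$$
The fixed points $p_1,p_2$ have classes $\phi^1=H-\w_2$, $\phi^2=H-\w_1$ and tangent
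weights $\chi^1=\w_1-\w_2$, $\chi^2=-\chi^1$. The ordered bases $\{1,\phi^1\}$ and
$\{\phi^2,1\}$ are dual under the Poincar\'e pairing $(\ ,\ )$. Put
$$
\Delta^1=-\Delta^2=\sqrt{(\w_1-\w_2)^2+4q},\qquad
\phi_\alpha(q)=\frac12+\frac{2H-\w_1-\w_2}{2\Delta^\alpha}.
$$
The $\phi_\alpha(q)$ are the idempotents of the quantum product, and the classes
$\hat\phi_\alpha(q)=\sqrt{\Delta^\alpha}\,\phi_\alpha(q)$ are orthonormal. They serve
only to put Theorem \ref{main} in its original form.

\subsection{Gromov-Witten invariants and the $\cS$-operator}
Let $\langle\cdots\rangle_{g,n,d}$ be the equivariant integral over
$[\Mbar_{g,n}(\bP^1,d)]^{\mathrm{vir}}$. For $\bt=t^0+t^1H$, write
$$
\langle\cdots\rangle_{g,n}=\sum_{d}q^d\langle\cdots\rangle_{g,n,d},\qquad
\lla\cdots\rra_{g,n}=\sum_{d,\ell}\frac{Q^d}{\ell!}
\langle\cdots,\bt,\ldots,\bt\rangle_{g,n+\ell,d}.
$$
Thus the first bracket is the second one at $\bt=0$, $Q=q$. Unstable terms are defined
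by $\Mbar_{0,n}(\bP^1,0)=\Mbar_{0,n}\times\bP^1$ and
\begin{equation}\label{eqn:unstable}
\int_{\Mbar_{0,1}}\frac{1}{z-\psi}=z,\qquad
\int_{\Mbar_{0,2}}\frac{1}{(z_1-\psi_1)(z_2-\psi_2)}=\frac1{z_1+z_2}.
\end{equation}
The operator $\cS(z)=1+O(z^{-1})$ is defined by
$(\gamma',\cS(z)\gamma)=\lla\gamma',\frac{\gamma}{z-\psi}\rra_{0,2}$, where the
unstable term is $(\gamma',\gamma)$. For $\bu_j(z)\in H_T^*(\bP^1)[z]$, the
descendant potential is
$$
F_{g,n}^{\bP^1,T}(\bu_1,\ldots,\bu_n,\bt)=\lla\bu_1(\psi_1),\ldots,\bu_n(\psi_n)\rra_{g,n}.
$$

Let $2g-2+n>0$, and let $\bpsi_j$ be the pull-back of $\psi_j$ from $\Mbar_{g,n}$.
By the unit and divisor axioms, the two brackets give the same \emph{ancestor}
invariants $\langle\gamma_1\bpsi_1^{k_1},\ldots,\gamma_n\bpsi_n^{k_n}\rangle_{g,n}$.
These vanish if $\sum k_j>3g-3+n$. For $\gamma_j\in\{\phi^2,1\}$ they are polynomials
in $q$ and $\w_1-\w_2$, because $T$ acts through a quotient of rank one and the
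virtual dimension grows with $d$.

Let $[\ ]_+$ discard the negative powers of $z$. The ancestor-descendant relation of
Kontsevich-Manin \cite{KM} (see \cite[Section 5]{G01b} and \cite[Appendix 2]{CG}) is
\begin{equation}\label{eqn:KM}
F_{g,n}^{\bP^1,T}(\bu_1,\ldots,\bu_n,\bt)
=\big\langle[\cS\bu_1]_+(\bpsi_1),\ldots,[\cS\bu_n]_+(\bpsi_n)\big\rangle_{g,n},
\end{equation}
or equivalently
\begin{equation}\label{eqn:KMz}
\lla\frac{\gamma_1}{z_1-\psi_1},\ldots,\frac{\gamma_n}{z_n-\psi_n}\rra_{g,n}
=\Big\langle\frac{\cS(z_1)\gamma_1}{z_1-\bpsi_1},\ldots,
\frac{\cS(z_n)\gamma_n}{z_n-\bpsi_n}\Big\rangle_{g,n}.
\end{equation}

\subsection{Hurwitz numbers}
Let $\bfm=(m_1,\ldots,m_\ell)$ be a nonempty partition and $r=2h-2+\ell+|\bfm|$. Let
$N_{h,\bfm}$ be the number of connected genus $h$ covers of $\bP^1$ with profile $\bfm$
over $\infty$ and $r$ given simple branch points, each cover having weight $1/|\Aut|$.
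In variables $b_1,b_2,\ldots$, put
$$
\Phi(s;b_m)=\sum_{h,\bfm}\hbar^{2h-2+\ell}N_{h,\bfm}\frac{s^r}{r!}\,b_{m_1}\cdots b_{m_\ell},
\qquad a_m=m\frac{\partial}{\partial b_m}.
$$
Multiplying a permutation by a transposition cuts one cycle or joins two. This gives
the cut-and-join equation \cite{GJ,GJV}
\begin{equation}\label{eqn:classical}
\partial_se^{\Phi}=\hbar Ke^{\Phi},\qquad
K=\frac12\sum_{i,j>0}(b_ib_ja_{i+j}+b_{i+j}a_ia_j).
\end{equation}

Let $\Lambda_h^\vee(\chi)=\sum_k(-1)^k\lambda_k\chi^{h-k}$, where the $\lambda_k$ are
the Chern classes of the Hodge bundle. The ELSV formula \cite{ELSV,GV}, with
\eqref{eqn:unstable} in the unstable cases, is
\begin{equation}\label{eqn:ELSV}
N_{h,\bfm}=\frac{r!}{|\Aut\bfm|}\prod_{i}\frac{m_i^{m_i}}{m_i!}
\int_{\Mbar_{h,\ell}}\frac{\Lambda_h^\vee(1)}{\prod_i(1-m_i\psi_i)}.
\end{equation}
Put $c_m(\chi)=(m/\chi)^m/m!$. By homogeneity, \eqref{eqn:ELSV} can be rewritten as
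\begin{equation}\label{eqn:vertex}
\chi^{\ell-1}\prod_ic_{m_i}(\chi)\int_{\Mbar_{h,\ell}}
\frac{\Lambda_h^\vee(\chi)}{\prod_i(\chi/m_i-\psi_i)}
=[\hbar^{2h-2+\ell}]\,a_{m_1}\cdots a_{m_\ell}\Phi(1/\chi;b_m)\big|_{b=0}.
\end{equation}

We will use the Hall pairing
$$
(f\,|\,f')=\exp\Big(\sum_{m>0}\frac{a_m\otimes a_m}{m}\Big)(f\otimes f')\Big|_{b=0}.
$$
The adjoint of multiplication by $b_m$ is $a_m$. Hence $K$ is self-adjoint.

\subsection{Localization}
The localization formula of Graber-Pandharipande \cite[Section 4]{GP} reads
\begin{equation}\label{eqn:GP}
\begin{aligned}
&\Big\langle\frac{\phi^{\alpha_1}}{z_1-\psi_1},\ldots,
\frac{\phi^{\alpha_n}}{z_n-\psi_n}\Big\rangle_{g,n}
=\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_e\frac{q^{d_e}}{d_e}\,c_{d_e}(\chi^1)\,c_{d_e}(\chi^2)\\
&\qquad\qquad\cdot\prod_v\chi_v^{\ell_v-1}\int_{\Mbar_{h_v,\ell_v}}
\frac{\Lambda^\vee_{h_v}(\chi_v)}
{\prod_{e\text{ at }v}(\chi_v/d_e-\psi_e)\prod_{j\text{ at }v}(z_j-\psi_j)} .
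\end{aligned}
\end{equation}
Here $\Gamma$ is a connected graph with $n$ labeled legs. A vertex $v$ lies over a
fixed point with tangent weight $\chi_v$, has a genus $h_v$, and meets $\ell_v$ edges
and legs. An edge $e$ has a degree $d_e>0$ and joins a vertex over $p_1$ to a vertex
over $p_2$. The $j$-th leg lies over $p_{\alpha_j}$, and
$\sum_v(2h_v-2+\ell_v)=2g-2+n$.

Until Section \ref{sec:main} we assume $\w_1\neq\w_2$, and we put
$$
s=1/\chi^2=-1/\chi^1 .
$$
For a nonzero integer $\mu$, define the insertion
$$
\sigma_\mu=\frac{\delta_\mu}{z(\mu)-\psi},\qquad z(\mu)=\frac1{s\mu},\qquad
\delta_\mu=\begin{cases}c_\mu(\chi^2)\,\phi^2,&\mu>0,\\
q^{|\mu|}c_{|\mu|}(\chi^1)\,\phi^1,&\mu<0.\end{cases}
$$
This means that in each degree we evaluate the rational function \eqref{eqn:GP} at
$z_j=z(\mu_j)=\chi^{\alpha_j}/|\mu_j|$. No term has a pole there, since all the
arguments at a vertex $v$ are positive multiples of $\chi_v$. The $n$-point functions
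are
$$
G_{g,n}(X_1,\ldots,X_n)=\sum_{\mu_1,\ldots,\mu_n\neq0}
\langle\sigma_{\mu_1},\ldots,\sigma_{\mu_n}\rangle_{g,n}\,X_1^{\mu_1}\cdots X_n^{\mu_n}.
$$

Introduce variables $\tau_\mu$ for $\mu\neq0$, and let
$$
Z_+=e^{\Phi(s;\,b_m+m\tau_m)},\qquad Z_-=e^{\Phi(-s;\,q^m(b_m+m\tau_{-m}))},\qquad
\cZ=(Z_-\,|\,Z_+).
$$
Then $\cZ$ is a formal power series in $q,s,\tau$ over $\bQ[\hbar^{\pm1}]$.

\begin{proposition}\label{pairing}
Write $\partial_\mu=\partial/\partial\tau_\mu$. For $n>0$,
$$
\partial_{\mu_1}\cdots\partial_{\mu_n}\log\cZ\big|_{\tau=0}
=\sum_g\hbar^{2g-2+n}\langle\sigma_{\mu_1},\ldots,\sigma_{\mu_n}\rangle_{g,n}.
$$
Moreover $G_{g,n}\in\bQ[q,X_1^{\pm1},\ldots,X_n^{\pm1}][[s]]$. At $s=0$ we have
$G_{0,1}=X+q/X$, and all other $G_{g,n}$ vanish.
\end{proposition}

\begin{proof}
In \eqref{eqn:GP}, move each factor $c_m(\chi^\alpha)$ of an edge or of an insertion
to the adjacent vertex over $p_\alpha$. Move also the powers of $q$ to the adjacent
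vertices over $p_1$. An edge now has weight $1/d_e$. By \eqref{eqn:vertex}, a vertex
whose edges and legs have degrees $m_1,\ldots,m_\ell$ has as its weight the coefficient
of $\hbar^{2h_v-2+\ell}$ in $a_{m_1}\cdots a_{m_\ell}\log Z_\pm|_{b=\tau=0}$. Here the
$j$-th leg has degree $|\mu_j|$, and the sign is $+$ over $p_2$ and $-$ over $p_1$.
Since $\partial_{\pm m}Z_\pm=a_mZ_\pm$, this is the expansion of
$\log(Z_-\,|\,Z_+)$ in connected graphs given by Wick's formula.

A graph of total degree $d$ contributes $s$ to the power
$2g-2+n+2d+\sum|\mu_j|$. So each power of $s$ receives finitely many terms. The
exponent is zero only for $g=d=0$, $n=1$, $\mu=\pm1$, and these two terms are $X$ and
$q/X$.
\end{proof}

\subsection{The cut-and-join equation for $\bP^1$}
Put
$$
D_k=X_k\frac{\partial}{\partial X_k},\qquad \beta_{kl}=\frac{X_kX_l}{(X_k-X_l)^2},
\qquad \tG_{0,2}=G_{0,2}+\beta_{12},
$$
and $\tG_{g,n}=G_{g,n}$ for $(g,n)\neq(0,2)$. Given $g$, $n$ and $1\le k\le n$, let
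$N=\{1,\ldots,n\}\setminus\{k\}$ and
$$
\cC_k(X,X')=G_{g-1,n+1}(X,X',X_N)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=N}}
\tG_{g_1,|I|+1}(X,X_I)\,\tG_{g_2,|J|+1}(X',X_J).
$$
The sum includes the unstable terms, and $G_{-1,n+1}=0$.

\begin{proposition}\label{cj}
For all $g\geq0$ and $n>0$,
\begin{equation}\label{eqn:cj}
\partial_sG_{g,n}=\frac12\sum_{k=1}^nD_k\big(\cC_k(X_k,X_k)\big).
\end{equation}
\end{proposition}

\begin{proof}
The operator $K$ is invariant under $b_m\mapsto q^mb_m$. So shifting the variables in
\eqref{eqn:classical} gives
$$
\pm\hbar^{-1}\partial_sZ_\pm=KZ_\pm+\sum_{i,j>0}\Big(i\tau_{\pm i}\,b_ja_{i+j}
+\frac{i+j}2\tau_{\pm(i+j)}\,a_ia_j+\frac{ij}2\tau_{\pm i}\tau_{\pm j}\,a_{i+j}\Big)Z_\pm .
$$
Now differentiate $\cZ=(Z_-\,|\,Z_+)$. The terms $(Z_-\,|\,KZ_+)$ and
$-(KZ_-\,|\,Z_+)$ cancel. In the remaining terms, $a_m$ acts on $Z_\pm$ as
$\partial_{\pm m}$. By adjunction $b_m$ becomes $a_m$ on the other factor, where it
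acts as $\partial_{\mp m}$. Therefore
\begin{equation}\label{eqn:two-sided}
\partial_s\cZ=\frac\hbar2\Big(\sum_{i+j\neq0}(i+j)\tau_{i+j}\partial_i\partial_j
+\sum_{ij>0}i|j|\,\tau_i\tau_j\partial_{i+j}\Big)\cZ,
\end{equation}
where $i,j$ now run over the nonzero integers.

Divide \eqref{eqn:two-sided} by $\cZ$, apply
$\prod_k\big(\sum_\mu X_k^\mu\partial_\mu\big)$ at $\tau=0$, and take the coefficient
of $\hbar^{2g-2+n}$. The first sum gives the terms of \eqref{eqn:cj} without $\beta$.
The second gives, for each pair $k<l$, the series $G_{g,n-1}(X,\ldots)$ with $X^\mu$
replaced by
$$
\sum_{\substack{i+j=\mu\\ ij>0}}i|j|\,X_k^iX_l^j
=D_kD_l\frac{X_k^\mu X_l-X_l^\mu X_k}{X_k-X_l}
=D_k(\beta_{kl}X_k^\mu)+D_l(\beta_{kl}X_l^\mu).
$$
The first equality is a geometric sum, for either sign of $\mu$. The second follows
from $\beta_{kl}=D_l\frac{X_l}{X_k-X_l}$. We obtain exactly the terms of
\eqref{eqn:cj} that are linear in $\beta$. Terms quadratic in $\beta$ occur only for
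$(g,n)=(0,3)$, and they add up to
$$
D_1D_2D_3\sum_{\text{cyclic}}\frac{X_2X_3}{(X_1-X_2)(X_1-X_3)}=D_1D_2D_3(1)=0.
$$
This proves \eqref{eqn:cj}.
\end{proof}

\section{B-model}

\subsection{The equivariant superpotential}
Let $x,y$ be as in \eqref{eqn:curve}, with $q\Delta^1\neq0$. Then
$$
\frac{dx}{dy}=Y-\frac qY+\w_1-\w_2=\frac{(Y-P_1)(Y-P_2)}{Y},\qquad
P_\alpha=\frac{\w_2-\w_1+\Delta^\alpha}2 .
$$
The vector field $\theta=d/dx$ is holomorphic on $\bP^1\setminus\{P_1,P_2\}$. Define a
rational function with values in cohomology by
\begin{equation}\label{eqn:Xi}
\Xi(Y)=\Big(\phi^2+\frac qY\Big)\frac{dy}{dx}
=\sum_{\alpha=1}^2\frac{P_\alpha}{Y-P_\alpha}\,\phi_\alpha(q).
\end{equation}
The second expression is the partial fraction expansion of the first, because
$\phi^2+q/P_\alpha=\Delta^\alpha\phi_\alpha(q)$. For $2g-2+n>0$, put
$$
A_{g,n}=\sum_{k_1,\ldots,k_n\geq0}\big\langle\bpsi_1^{k_1}(-\theta)^{k_1}\Xi(Y_1),\ldots,
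\bpsi_n^{k_n}(-\theta)^{k_n}\Xi(Y_n)\big\rangle_{g,n}.
$$
The sum is finite. So $A_{g,n}$ is a rational function on $(\bP^1)^n$ with poles only
at $Y_j=P_1,P_2$. We will show that $\omega_{g,n}=d_1\cdots d_nA_{g,n}$.

\subsection{The mirror curve and the Bergman kernel}
Make the change of variables
$$
X=Ye^{-sV},\qquad V=Y+\frac qY .
$$
It is invertible as a power series in $s$. We have $dX/X=-s\,dx$, so
$D=X\,d/dX$ equals $-\theta/s$. The symbol $\partial_s$ will always mean the derivative
at fixed $X_j$ and $q$.

\begin{proposition}\label{rational}
Under this change of variables,
\begin{enumerate}
\item[(a)] $G_{0,1}=V$;
\item[(b)] $s^2\tG_{0,2}\,dx_1dx_2$ is the Bergman kernel
$B(Y_1,Y_2)=dY_1dY_2/(Y_1-Y_2)^2$;
\item[(c)] $s^nG_{g,n}=\theta_1\cdots\theta_nA_{g,n}$ for $2g-2+n>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The derivative in $s$ at fixed $Y_j$ is $\partial_s'=\partial_s-\sum_jV_jD_j$.

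(a) Equation \eqref{eqn:cj} is the Burgers equation
$\partial_sG_{0,1}=G_{0,1}DG_{0,1}$. It determines a power series in $s$ from its
constant term. The function $V$ solves it since $\partial_s'V=0$, and $V=X+q/X$ at
$s=0$.

(b) Equation \eqref{eqn:cj} says that
$\partial_s'\tG_{0,2}=(D_1V_1+D_2V_2)\tG_{0,2}$. The function
$\rho=d\log X/dy=1-s\,dV/dy$ satisfies $\partial_s'\rho=-\rho\,DV$. Hence
$\rho_1\rho_2\tG_{0,2}$ is independent of $s$ at fixed $Y_1,Y_2$. Its value at $s=0$
is $Y_1Y_2/(Y_1-Y_2)^2$.

(c) Take $\bt=0$ and $Q=q$. The string and divisor equations give
\begin{align*}
(1,\cS(z)\phi^\alpha)&=\frac1z\Big\langle\frac{\phi^\alpha}{z-\psi}\Big\rangle_{0,1},\\
(\phi^1,\cS(z)\phi^\alpha)&=\Big(q\partial_q+\frac{\phi^1|_{p_\alpha}}{z}\Big)
\Big\langle\frac{\phi^\alpha}{z-\psi}\Big\rangle_{0,1}.
\end{align*}
So in each degree $\cS(z)\delta_\mu$ is rational in $z$ and regular at $z(\mu)$. Let
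$f=\sum_\mu X^\mu\,\cS(z(\mu))\delta_\mu$. We have $X^\mu/z(\mu)=-\theta X^\mu$. Also,
at the fixed point $p_\alpha$ supporting $\delta_\mu$, the number
$\phi^1|_{p_\alpha}/z(\mu)$ is $0$ for $\mu>0$ and $|\mu|$ for $\mu<0$. This is the
exponent of $q$ in $\delta_\mu$. Using (a) and $sV=y-\log X$, we get
$$
(1,f)=-\theta V=-1-\frac1s\frac{dy}{dx},\qquad
(\phi^1,f)=q\partial_qV\big|_X=\frac{q}{Y\rho}=-\frac1s\,\frac qY\,\frac{dy}{dx}.
$$
That is, $f=-\phi^2-\Xi/s$. In each degree \eqref{eqn:KMz} is an identity of rational
functions, so we may evaluate it at $z_j=z(\mu_j)$. It shows that $G_{g,n}$ is the
ancestor invariant with the insertion
$$
\sum_\mu X^\mu\frac{\cS(z(\mu))\delta_\mu}{z(\mu)-\bpsi}
=\sum_{k\geq0}\bpsi^k(-\theta)^{k+1}f=\frac{\theta}{s}\sum_{k\geq0}\bpsi^k(-\theta)^k\,\Xi
$$
at every marked point.
\end{proof}

By Proposition \ref{rational}, every $G_{g,n}$ and $\tG_{g,n}$ is the expansion at
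$s=0$ of a meromorphic function of
$(Y_1,\ldots,Y_n,q,s)\in(\bC^*)^n\times\bC^2$. The function $G_{0,2}$ has no pole along
$Y_1=Y_2$, because $B$ has the same singular part in every local coordinate. By the
identity theorem, \eqref{eqn:cj} holds for these meromorphic functions. From now on we
write $Y_j$ for their arguments.

\subsection{The Eynard-Orantin topological recursion}
For $Y$ near $P_\alpha$, let $\hY$ be the other nearby point with the same value of
$x$. As in \cite{FLZ}, set $\omega_{0,1}=0$, $\omega_{0,2}=B$, and for $2g-2+n>0$
\begin{equation}\label{eqn:EO}
\omega_{g,n}(Y_1,\ldots,Y_n)=\sum_{\alpha=1}^2\Res_{Y=P_\alpha}
\frac{\int_{\hY}^{Y}B(Y_n,\cdot)}{2(y(Y)-y(\hY))\,dx(Y)}\;\cE[\omega],
\end{equation}
where, with $N=\{1,\ldots,n-1\}$,
$$
\cE[\omega]=\omega_{g-1,n+1}(Y,\hY,Y_N)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=N}}
\omega_{g_1,|I|+1}(Y,Y_I)\,\omega_{g_2,|J|+1}(\hY,Y_J).
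$$

\begin{proposition}\label{loop}
Let $\eta_{0,1}=0$, and let $\eta_{g,n}=s^n\tG_{g,n}\,dx_1\cdots dx_n$ otherwise. Then
the forms $\eta_{g,n}$ satisfy \eqref{eqn:EO}.
\end{proposition}

\begin{proof}
Let $Y$ be near $P_\alpha$, and keep $Y_1,\ldots,Y_{n-1}$ distinct and away from
$P_1,P_2$. Choose a local coordinate $\zeta$, holomorphic in $s$, with
$X=X(P_\alpha)+\zeta^2$. Below, ``holomorphic'' means holomorphic near $\zeta=0$,
jointly with $s$ and the other variables.

For a meromorphic function $f$, regard $\Tr f=f(Y)+f(\hY)$ as a function of $X$. It is
the sum of $f$ over the two preimages of $X$, so $\Tr$ commutes with $\partial_s$ and
with every $D_k$. Call $f$ \emph{tame} if $\Tr f$ is holomorphic. A function with at
most a simple pole at $\zeta=0$ is tame, and $\partial_s$ and the $D_k$ preserve
tameness. By Proposition \ref{rational} and \eqref{eqn:Xi}, every $\tG_{g',n'}$ is
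therefore tame in each argument.

\emph{Step 1: $\cC_n(Y,Y)$ is tame.}
Consider \eqref{eqn:cj} as a function of its last variable, which we call $Y$. The
left side is tame. For $k<n$, each summand of $\cC_k(Y_k,Y_k)$ contains $Y$ in just one
argument of one factor, so it is tame too. Hence $D\Tr\cC_n(Y,Y)$ is holomorphic. A
meromorphic function of $X$ with holomorphic derivative is holomorphic, and the claim
follows.

\emph{Step 2: the quadratic loop equation.}
Let $\tC$ be $\cC_n$ with its first term replaced by $\tG_{g-1,n+1}$. This changes
nothing unless $(g,n)=(1,1)$. We claim that
\begin{equation}\label{eqn:double}
\cC_n(Y,Y)+\cC_n(\hY,\hY)+2\,\tC(Y,\hY)
\end{equation}
is holomorphic. The function $\cC_n(Y,Y')$ is symmetric. Apart from the term
$G_{0,2}(Y,Y')$ when $(g,n)=(1,1)$, it is a finite sum of products $f_1(Y)f_2(Y')$ of
tame functions. These contribute $\sum\Tr f_1\cdot\Tr f_2$ to \eqref{eqn:double}. For
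the exceptional term, note that $B-d\zeta d\zeta'/(\zeta-\zeta')^2$ is holomorphic, and
that the sum of $d\zeta d\zeta'/(\zeta-\zeta')^2$ over the four points
$(\pm\zeta,\pm\zeta')$ is $2\,dXdX'/(X-X')^2$. So the sum of $\tG_{0,2}$ over these
four points is $2\beta$ plus a holomorphic function. Setting $Y'=Y$, we see that
$G_{0,2}(Y,Y)+G_{0,2}(\hY,\hY)+2\tG_{0,2}(Y,\hY)$ is holomorphic. This proves the
claim. By Step 1, $\tC(Y,\hY)$ is holomorphic.

\emph{Step 3: residues.}
Write $G(Y)=G_{g,n}(Y,Y_N)$ and separate the terms with a factor $G_{0,1}=V$:
$$
\tC(Y,\hY)=V(Y)G(\hY)+V(\hY)G(Y)+E,\qquad
\cE[\eta]=s^{n+1}E\,(dx)^2\,dx_1\cdots dx_{n-1}.
$$
Since $G$ is tame, $(V(Y)-V(\hY))\,G(Y)-E$ is holomorphic. The function
$s(V(Y)-V(\hY))=y(Y)-y(\hY)$ and the form $dx$ both have simple zeros at $P_\alpha$.
It follows that $\eta_{g,n}(Y_N,Y)$ has the same polar part at $P_\alpha$ as
\begin{equation}\label{eqn:polar}
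\frac{\cE[\eta]}{(y(Y)-y(\hY))\,dx(Y)} .
\end{equation}
The form $\eta_{g,n}=d_1\cdots d_nA_{g,n}$ has no poles on $\bP^1$ other than
$P_1,P_2$. By the residue theorem,
$$
\eta_{g,n}(Y_N,Y_n)=\sum_\alpha\Res_{Y=P_\alpha}\frac{dY_n}{Y_n-Y}\,\eta_{g,n}(Y_N,Y).
$$
We may replace the last factor by \eqref{eqn:polar}, which is odd under
$Y\mapsto\hY$. A residue is unchanged by this involution, so only the odd part of
$dY_n/(Y_n-Y)$ contributes. That odd part is $\frac12\int_{\hY}^YB(Y_n,\cdot)$, and we
obtain \eqref{eqn:EO}.
\end{proof}

\subsection{All genus mirror symmetry}\label{sec:main}
We now allow $\w_1=\w_2$ and assume only that $q\Delta^1\neq0$, so that $x$ has two
simple critical points. Following \cite{FLZ}, define
$$
\xi_{\alpha,0}=\frac1{\sqrt{-1}}\,\frac{\sqrt2}{\sqrt{\Delta^\alpha}}\,
\frac{P_\alpha}{Y-P_\alpha},\qquad W_k^\alpha=d\big((-\theta)^k\xi_{\alpha,0}\big),
$$
$$
[\cS(z)\bu_j(z)]_+=\sum_{\alpha,k}(\tilde u_j)^\alpha_k\,\hat\phi_\alpha(q)\,z^k ,
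$$
and let $\sqrt{-2}=\sqrt{-1}\sqrt2$. The form $W_k^\alpha$ has a pole of order $2k+2$
at $P_\alpha$ and of order at most $2k$ at the other critical point. So these forms are
linearly independent, and the substitution in \eqref{eqn:main} is well defined.

\begin{Theorem}[All genus equivariant mirror symmetry for $\bP^1$ \cite{FLZ}]\label{main}
If $n>0$ and $2g-2+n>0$, then $\omega_{g,n}=d_1\cdots d_nA_{g,n}$. Equivalently,
\begin{equation}\label{eqn:main}
\omega_{g,n}\Big|_{\frac1{\sqrt{-2}}W^\alpha_k(Y_j)=(\tilde u_j)^\alpha_k}
=(-1)^nF_{g,n}^{\bP^1,T}(\bu_1,\ldots,\bu_n,\bt).
\end{equation}
\end{Theorem}

\begin{proof}
Let $\w_1\neq\w_2$. By Propositions \ref{rational} and \ref{loop}, the forms
$\eta_{g,n}$ and $\omega_{g,n}$ have the same initial data and satisfy the same
recursion. Hence $\omega_{g,n}=\eta_{g,n}=d_1\cdots d_nA_{g,n}$. Both sides are
holomorphic in the parameters where $q\Delta^1\neq0$, since the residues in
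\eqref{eqn:EO} are integrals over small circles and the ancestors are polynomials. So
the equality also holds for $\w_1=\w_2$.

By \eqref{eqn:Xi},
$d\big((-\theta)^k\Xi\big)=-\sum_\alpha\hat\phi_\alpha(q)W_k^\alpha/\sqrt{-2}$. The
substitution therefore turns the $j$-th insertion of $d_1\cdots d_nA_{g,n}$ into
$-[\cS\bu_j]_+(\bpsi_j)$. Now \eqref{eqn:main} follows from \eqref{eqn:KM}.
\end{proof}

For the Laplace transform, let $Q=1$, let $t^1$ be real, and let $z>0$ with
$\chi^1/z\notin\bZ$. Write $\ii=\sqrt{-1}$. To a line bundle
$\cL=\cO_{\bP^1}(l_1p_1+l_2p_2)$, \cite{FLZ} attach a path and a class. The path
$\SYZ(\cL)$ runs in the $y$-plane from $-\infty-(2l_1+1)\pi\ii$ to
$+\infty+(2l_2-1)\pi\ii$, with horizontal ends. We let it avoid the critical points of
$x$. The class $\kappa(\cL)$ is given by
$$
\kappa(\cL)|_{p_\alpha}=(-z)^{1-\chi^\alpha/z}\,\Gamma(1-\chi^\alpha/z)\,
e^{-2\pi\ii\,l_\alpha\chi^\alpha/z}.
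$$
We fix the branches by $\arg(-z)=\pi$ at $p_1$ and $\arg(-z)=-\pi$ at $p_2$. Both
definitions are extended additively to K-theory classes.

\begin{Theorem}[Full descendant mirror symmetry for $\bP^1$ \cite{FLZ}]\label{laplace}
If $n>0$ and $2g-2+n>0$, then
$$
\int_{\SYZ(\cL_1)}\!\!\cdots\int_{\SYZ(\cL_n)}e^{\sum_jx_j/z_j}\,\omega_{g,n}
=(-1)^n\lla\frac{\kappa(\cL_1)}{z_1-\psi_1},\ldots,\frac{\kappa(\cL_n)}{z_n-\psi_n}\rra_{g,n}.
$$
\end{Theorem}

Here $\kappa(\cL_j)$ is taken at $z=z_j$. The right side is a series of rational
functions of the $z_j$, multiplied by the components of the $\kappa(\cL_j)$. It
converges by \eqref{eqn:KMz} and \eqref{eqn:J}.

\begin{proof}
Integration by parts and the genus zero Lemma \ref{genus-zero} give
$$
\int_{\SYZ(\cL)}e^{x/z}\,d\big((-\theta)^k\Xi\big)
=-z^{-k-1}\int_{\SYZ(\cL)}e^{x/z}\,\Xi\,dx=-z^{-k-1}\cS(z)\kappa(\cL).
$$
The form $\Xi\,dx$ is entire in $y$, so it does not matter how the path avoids the
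critical points. Apply this to each variable of $\omega_{g,n}=d_1\cdots d_nA_{g,n}$,
and use \eqref{eqn:KMz}.
\end{proof}

\begin{remark}\label{sign}
In place of $(-1)^n$, the arXiv version of \cite{FLZ} has $(-1)^{g-1+n}$ in Theorem
\ref{main} and $(-1)^{g-1}$ in Theorem \ref{laplace}. The difference is one of
normalization: replacing $B$ by $-B$ multiplies $\omega_{g,n}$ by $(-1)^{g-1}$, and
replacing $y$ by $-y$ multiplies it by $(-1)^n$. For the recursion \eqref{eqn:EO},
which is the one printed in \cite{FLZ}, the sign can be checked directly. Near
$P_\alpha$, write $x-x(P_\alpha)=\zeta^2/2$ and
$y-y(P_\alpha)=\zeta/\sqrt{\Delta^\alpha}+\cdots$. The leading poles are
$$
\omega_{0,3}\sim\sqrt{\Delta^\alpha}\prod_{j=1}^3d(\zeta_j^{-1}),\qquad
\omega_{1,1}\sim\frac{\sqrt{\Delta^\alpha}}{24}\,d(\zeta^{-3}),
$$
while $W_0^\alpha/\sqrt{-2}\sim-d(\zeta^{-1})$ and
$W_1^\alpha/\sqrt{-2}\sim-d(\zeta^{-3})$. The corresponding ancestors are
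$\langle\hat\phi_\alpha,\hat\phi_\alpha,\hat\phi_\alpha\rangle_{0,3}=\sqrt{\Delta^\alpha}$
and $\langle\hat\phi_\alpha\bpsi\rangle_{1,1}=\sqrt{\Delta^\alpha}/24$. So the sign in
\eqref{eqn:main} is $-1$ for both $(0,3)$ and $(1,1)$, which excludes a factor
$(-1)^{g-1}$.
\end{remark}

\section{The non-equivariant limit and the large radius limit}\label{sec:limits}

\subsection{The Norbury-Scott conjecture}
Let $\w_1=\w_2=t^0=0$. By \eqref{eqn:J},
$$
\Res_{Y=0}e^{x/z}dy=\sum_{d\geq0}\frac{q^d}{(d!)^2z^{2d}}=(1,\cS(z)H).
$$
Applying $z\partial/\partial t^1$ gives the pairing with $H$, so
$\Res_{Y=0}e^{x/z}\,\Xi\,dx=\cS(z)H$. The proof of Theorem \ref{laplace} thus applies
with $\Res_{Y=0}$ in place of the integral and $H$ in place of $\kappa(\cL)$. The form
$\omega_{g,n}$ is holomorphic at $Y_j=0$, and
$\Res_{Y=0}e^{x/z}x^{-k-2}dx=-z^{-k-1}/(k+1)!$. Hence its expansion there is
$$
\omega_{g,n}=\sum_{k_1,\ldots,k_n\geq0}\lla H\psi_1^{k_1},\ldots,H\psi_n^{k_n}\rra_{g,n}
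\prod_{j=1}^n\frac{(k_j+1)!}{x_j^{k_j+2}}\,dx_j .
$$
At $t^1=0$, $Q=1$ this is the statement conjectured in \cite{NS}.

\subsection{The Bouchard-Mari\~no conjecture}
Let $q=0$ and $s=1$, so that $X=Ye^{-Y}$ is the Lambert curve. Only graphs with a single
vertex over $p_2$ contribute to $G_{g,n}$. The only pole of $\Xi$ and of $\theta$ is at
$Y=1$, and the proof of Proposition \ref{loop} applies with this one critical point. By
\eqref{eqn:vertex}, for $2g-2+n>0$,
$$
\omega_{g,n}=(-1)^n\sum_{m_1,\ldots,m_n>0}\frac{|\Aut\bfm|\,N_{g,\bfm}}{(2g-2+n+|\bfm|)!}
\prod_{j=1}^nd\big(X_j^{m_j}\big).
$$
Up to the sign convention for the kernel, this is the statement conjectured in
\cite{BM}.

\appendix

\section{Oscillatory integrals}
This appendix is not used in the proof of Theorem \ref{main}. We quote the equivariant
$J$-function of $\bP^1$ \cite{G96,LLY}: with $\nu_\alpha=\chi^\alpha/z$,
\begin{equation}\label{eqn:J}
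J^\alpha:=(1,\cS(z)\phi^\alpha)=e^{(t^0+\w_\alpha t^1)/z}\sum_{d\geq0}
\frac{q^d}{d!\,z^{2d}}\,\frac{\Gamma(1+\nu_\alpha)}{\Gamma(1+d+\nu_\alpha)} .
\end{equation}
The following identity is obtained in \cite{FLZ} from Bessel functions. We derive it
from Hankel's formula.

\begin{lemma}\label{genus-zero}
Under the assumptions made before Theorem \ref{laplace},
$$
\int_{\SYZ(\cL)}e^{x/z}\,\Xi\,dx=\cS(z)\kappa(\cL).
$$
\end{lemma}

\begin{proof}
On either side, the pairing with $\phi^1$ is obtained from the pairing with $1$ by
applying $z\,\partial/\partial t^1-\w_2$. On the right this is the string equation. So
it suffices to show that $I=\int_{\SYZ(\cL)}e^{x/z}dy$ equals $(1,\cS(z)\kappa(\cL))$
for a line bundle $\cL$.

Translating the path by $2\pi\ii$ multiplies $I$ by $\epsilon=e^{2\pi\ii\nu_1}$. The
translated path minus the original one is a sum of two Hankel contours, one at each
end. On the contour at $+\infty$, expand $e^{qe^{-y}/z}$ in powers of $q$. The
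expansion converges uniformly there, and we may apply Hankel's formula
$$
\int_{+\infty-\pi\ii}^{+\infty+\pi\ii}e^{e^y/z-ay}\,dy=\frac{2\pi\ii\,z^{-a}}{\Gamma(1+a)}
$$
term by term. On the contour at $-\infty$, do the same after the substitution
$y\mapsto t^1-y$. Comparing with \eqref{eqn:J}, we find
$$
(\epsilon-1)I=2\pi\ii\Big(\epsilon^{l_2}\frac{z^{-\nu_2}J^2}{\Gamma(1+\nu_2)}
-\epsilon^{-l_1}\frac{z^{-\nu_1}J^1}{\Gamma(1+\nu_1)}\Big).
$$
Now $2\pi\ii/(\epsilon-1)=e^{-\pi\ii\nu_1}\Gamma(1+\nu_1)\Gamma(1-\nu_1)/\nu_1$ and
$\nu_2=-\nu_1$. Hence
$$
I=-z\,e^{-\pi\ii\nu_1}\sum_{\alpha}z^{-\nu_\alpha}\Gamma(1-\nu_\alpha)\,
e^{-2\pi\ii\,l_\alpha\nu_\alpha}\frac{J^\alpha}{\chi^\alpha}
=\sum_\alpha\kappa(\cL)|_{p_\alpha}\frac{J^\alpha}{\chi^\alpha},
$$
which is $(1,\cS(z)\kappa(\cL))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEO} G. Borot, B. Eynard, N. Orantin,
\emph{Abstract loop equations, topological recursion, and applications},
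arXiv:1303.5808.

\bibitem{BM} V. Bouchard, M. Mari\~no,
\emph{Hurwitz numbers, matrix models and enumerative geometry},
Proc. Sympos. Pure Math. 78 (2008), 263--283.

\bibitem{BNPT} A. Buryak, A. Netser Zernik, R. Pandharipande, R. Tessler,
\emph{Open $\mathbb{CP}^1$ descendent theory I: the stationary sector},
Adv. Math. 401 (2022).

\bibitem{CG} T. Coates, A. Givental,
\emph{Quantum Riemann-Roch, Lefschetz and Serre},
Ann. of Math. 165 (2007), 15--53.

\bibitem{DMSS} O. Dumitrescu, M. Mulase, B. Safnuk, A. Sorkin,
\emph{The spectral curve of the Eynard-Orantin recursion via the Laplace transform},
arXiv:1202.1159.

\bibitem{DKOSS} P. Dunin-Barkowski, M. Kazarian, N. Orantin, S. Shadrin, L. Spitz,
\emph{Polynomiality of Hurwitz numbers, Bouchard-Mari\~no conjecture, and a new proof
of the ELSV formula}, Adv. Math. 279 (2015), 67--103.

\bibitem{DLPS} P. Dunin-Barkowski, D. Lewa\'nski, A. Popolitov, S. Shadrin,
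\emph{Polynomiality of orbifold Hurwitz numbers, spectral curve, and a new proof of the
Johnson-Pandharipande-Tseng formula}, arXiv:1504.07440.

\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz,
\emph{Identification of the Givental formula with the spectral curve topological
recursion procedure}, Comm. Math. Phys. 328 (2014), 669--700.

\bibitem{ELSV} T. Ekedahl, S. Lando, M. Shapiro, A. Vainshtein,
\emph{Hurwitz numbers and intersections on moduli spaces of curves},
Invent. Math. 146 (2001), 297--327.

\bibitem{EMS} B. Eynard, M. Mulase, B. Safnuk,
\emph{The Laplace transform of the cut-and-join equation and the Bouchard-Mari\~no
conjecture on Hurwitz numbers}, Publ. Res. Inst. Math. Sci. 47 (2011), 629--670.

\bibitem{EO} B. Eynard, N. Orantin,
\emph{Invariants of algebraic curves and topological expansion},
Commun. Number Theory Phys. 1 (2007), 347--452.

\bibitem{FLZ} B. Fang, C.-C. M. Liu, Z. Zong,
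\emph{The Eynard-Orantin recursion and equivariant mirror symmetry for the projective
line}, Geom. Topol. 21 (2017), 2049--2092; arXiv:1411.3557.

\bibitem{G96} A. Givental, \emph{Equivariant Gromov-Witten invariants},
Internat. Math. Res. Notices (1996), 613--663.

\bibitem{G01} A. Givental, \emph{Semisimple Frobenius structures at higher genus},
Internat. Math. Res. Notices (2001), 1265--1286.

\bibitem{G01b} A. Givental,
\emph{Gromov-Witten invariants and quantization of quadratic Hamiltonians},
Mosc. Math. J. 1 (2001), 551--568.

\bibitem{GJ} I. P. Goulden, D. M. Jackson,
\emph{Transitive factorisations into transpositions and holomorphic mappings on the
sphere}, Proc. Amer. Math. Soc. 125 (1997), 51--60.

\bibitem{GJV} I. P. Goulden, D. M. Jackson, A. Vainshtein,
\emph{The number of ramified coverings of the sphere by the torus and surfaces of higher
genera}, Ann. Comb. 4 (2000), 27--46.

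\bibitem{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes},
Invent. Math. 135 (1999), 487--518.

\bibitem{GV} T. Graber, R. Vakil,
\emph{Hodge integrals and Hurwitz numbers via virtual localization},
Compositio Math. 135 (2003), 25--36.

\bibitem{KM} M. Kontsevich, Yu. Manin,
\emph{Relations between the correlators of the topological sigma-model coupled to
gravity}, Comm. Math. Phys. 196 (1998), 385--398.

\bibitem{LYZ} Z. Lan, J. Yu, Z. Zong,
\emph{All genus open mirror symmetry for footballs}, arXiv:2608.29067.

\bibitem{LLY} B. Lian, K. Liu, S.-T. Yau, \emph{Mirror principle I},
Asian J. Math. 1 (1997), 729--763.

\bibitem{NS} P. Norbury, N. Scott,
\emph{Gromov-Witten invariants of $\bP^1$ and Eynard-Orantin invariants},
Geom. Topol. 18 (2014), 1865--1910.

\bibitem{OP} A. Okounkov, R. Pandharipande,
\emph{The equivariant Gromov-Witten theory of $\bP^1$},
Ann. of Math. 163 (2006), 561--605.

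\bibitem{XZ} D. Xiong, J. Zhou,
\emph{Eynard-Orantin topological recursion, moduli-space Virasoro constraints, and
semisimple CohFTs}, arXiv:2610.24980.

\bibitem{YZ} J. Yu, Z. Zong,
\emph{All genus open mirror symmetry for the projective line}, arXiv:2507.15187.

\end{thebibliography}

\end{document}
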